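\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The derived length of a product of two nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teor}{Theorem}
\newtheorem*{mainth}{Main Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}

\begin{document}
\maketitle

\begin{abstract}
We prove the following result. For every $c$ there are integers $F$ and $p_0$ such that, if the finite group $G=AB$ is the product of two nilpotent subgroups of class at most $c$, and no prime smaller than $p_0$ divides both $|A|$ and $|B|$, then $G$ has derived length at most $F$. Thus, outside a finite set of primes, the Kegel--Wielandt theorem holds with a bound on the derived length that depends only on the classes of the factors.
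\end{abstract}

\section{Introduction}

By the theorem of O.~Kegel and H.~Wielandt \cite{Keg1,Wie1}, a finite group $G=AB$ with nilpotent factors $A$ and $B$ is soluble. One way of developing this theorem is to weaken its hypothesis. For instance, L.~S. Kazarin, A.~Mart\'{\i}nez-Pastor and M.~D. P\'erez-Ramos \cite{KMP} showed that a product of two $\pi$-decomposable groups has the property $D_\pi$ when $\pi$ consists of odd primes. The other way is to strengthen its conclusion, and here the basic question is whether the classes of $A$ and $B$ bound the derived length of $G$.

N.~It\^o \cite{Ito} proved that a product of two abelian groups is metabelian. P.~Hall and G.~Higman \cite{HH} bounded the derived length by the sum of the classes when $|A|$ and $|B|$ are coprime, and this bound was long conjectured to hold in general (see \cite{AFG,CS}). The following result reduces the question to $p$-groups.

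\begin{teor}\textup{(F.~Gross \cite{Gro}, E.~Pennington \cite{Pen})}\label{GP}
If the finite group $G=AB$ is the product of nilpotent subgroups of classes $c$ and $d$, then $G^{(c+d)}$ is nilpotent.
\end{teor}

J.~Cossey and S.~Stonehewer \cite{CS} disproved the conjectured bound, and Kazarin then asked whether there is any bound at all, possibly a linear one \cite[Problem 14.43]{Kou}. The positive results for $p$-groups known to us impose further restrictions on one factor, such as small order or an abelian subgroup of small index \cite{Jab,McC}. We know of no earlier bound for large $p$ even when $A$ is abelian and $B$ has class two. Our aim is to prove that a bound exists for all but finitely many primes.

\begin{mainth}
For every $c\ge1$ there are integers $F$ and $p_0$ with the following property. Let the finite group $G=AB$ be the product of two nilpotent subgroups of class at most $c$. Then $G^{(F)}$ is nilpotent, and every prime divisor of its order is smaller than $p_0$ and divides both $|A|$ and $|B|$.

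In particular, if $G$ is a $p$-group with $p\ge p_0$, then $G$ has derived length at most $F$.
\end{mainth}

We say nothing about the primes below $p_0$. The proof uses compactness and gives no estimate for $F$, so it does not decide whether the bound is linear.

Kegel \cite{Keg2} raised the corresponding question for Lie rings. A finite-dimensional sum of two nilpotent Lie algebras is soluble in characteristic $0$ \cite{Got} and in odd characteristic \cite{Pan,Zus1}, but not always in characteristic $2$ \cite{Pet}. The surveys \cite{Bur,Zus2} list the infinite-dimensional case and the bound on the derived length as open, apart from small cases such as A.~P. Petravchuk's bound $10$ for classes $1$ and $2$. We need the following statement as a tool, and include a proof.

\begin{teor}\label{Lie}
There is a function $f(c,d)$ such that every Lie algebra over $\Q$ which is the sum of two nilpotent subalgebras of classes at most $c$ and $d$ has derived length at most $f(c,d)$.
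\end{teor}

The Main Theorem does not follow from this by the Lazard correspondence, since the class of $G$ may be much larger than $p$ even when both factors are abelian. Most of our work goes into this gap. We pass to an ultraproduct of counterexamples and show that a term of its derived series lies in a locally nilpotent factorized subgroup, to whose Lie algebra Theorem~\ref{Lie} applies.

Our terminology for factorized groups follows \cite{AFG}. The \emph{factorizer} of a normal subgroup $I$ of $G=AB$ is
\[X(I)=AI\cap BI=(A\cap BI)(B\cap AI)=(A\cap BI)I.\]
Modules are vector spaces over $\Q$, and groups act on the left. An operator $g$ is \emph{unipotent} if $(g-1)^n=0$ for some $n$. We write $[M,U]$ for the span of the vectors $(u-1)m$, and $U$ \emph{acts nilpotently} on $M$ if $[M,U,\dots,U]=0$. A \emph{$\Q$-group} is a group in which every element has a unique $k$-th root for each $k\geq 1$. If $N$ is a locally nilpotent $\Q$-group, $\log N$ is its Lie algebra in the Mal'cev correspondence \cite{Khu}.

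\section{Preliminary results}

We use two theorems of K.~W. Gruenberg.

\begin{lem}\textup{(\cite{Gru1,Gru2})}\label{Gru}
In a soluble group, the left Engel elements form the Hirsch--Plotkin radical. A torsion-free soluble $n$-Engel group is nilpotent.
\end{lem}

\begin{lem}\label{uni}
Let $E$ be a locally nilpotent group of operators on a module $M$.
\begin{itemize}\itemsep=0pt
\item[(a)] The unipotent elements of $E$ form a normal subgroup, whose finitely generated subgroups act nilpotently.
\item[(b)] If $E$ is nilpotent and $(g-1)^n=0$ for all $g\in E$, with $n$ fixed, then $E$ acts nilpotently.
\item[(c)] Let $d\in E$, and let $g$ be an invertible operator such that $gdg^{-1}\in E$ and $gdg^{-1}d^{-1}$ is unipotent. Then $(\ad d)^ng=0$ for some $n$, where $(\ad d)g=dg-gd$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), we may take $E$ finitely generated and apply the first part of Lemma~\ref{Gru} to $M^{\N}\rtimes E$. For (b), apply the second part to $M\rtimes E$. In (c), $d^sgd^{-s}g^{-1}$ is a polynomial sequence in a finitely generated group of unipotent operators. So $d^sgd^{-s}$ is a polynomial function of $s$.
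\end{proof}

If $\ad d$ is locally nilpotent on an algebra, then the powers of $d-1$ form an Ore set, and in the localization
\begin{equation}\label{ore}
r(d-1)^{-1}=\sum_{j\ge0}(d-1)^{-j-1}(\ad d)^jr .
\end{equation}

The next result plays the role of Nakayama's lemma.

\begin{lem}\label{nak}
Let $E$ be a locally nilpotent group of operators on $M$, and $U$ a normal subgroup of unipotent operators. Let $R$ be the algebra generated by $E$ and, possibly, by the inverses of some bijective operators $d-1$, with $d$ central modulo $U$. Let $r\in R$, and assume that either $E/U$ is abelian, or $r=\zeta-1$ with $\zeta$ central modulo $U$. Suppose that $r$ is nilpotent on $M/[M,U]$.

If $E$ is finitely generated, then $r$ is nilpotent on $M$. If $M$ is finitely generated over $R$, then $r$ is locally nilpotent on $M$.
\end{lem}
\begin{proof}
In the first case the series $M\geq[M,U]\geq[M,U,U]\geq\cdots$ reaches $0$. Its factors are quotients of the modules $(U/U')^{\otimes j}\otimes M/[M,U]$, and $E$ acts nilpotently on $U/U'$. Hence $M$ has a finite series whose factors are quotients of direct sums of copies of $M/[M,U]$.

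In the second case a power of $r$ maps the generators into $[M,U]$. This fact, and the expression of a given vector through the generators, involve only finitely many elements of $E$. Apply the first case to the subgroup that they generate and its submodule spanned from the generators.
\end{proof}

\begin{lem}\label{both}
Let a group $G=AB$, or a Lie algebra $G=A+B$, act on $M$. If $A$ and $B$ act nilpotently, then so does $G$.
\end{lem}
\begin{proof}
Use induction on the sum of the two nilpotency indices. The submodule $M_0$ generated by the $B$-invariants is already generated by them under $A$, and $[M_0,G]=[M_0,A]$. The index of $B$ drops on $M/M_0$, that of $A$ drops on $[M_0,G]$, and $G$ is trivial on $M_0/[M_0,G]$.
\end{proof}

\begin{lem}\label{log}
If a nilpotent $\Q$-group $X=AB$ is the product of two $\Q$-subgroups, then $\log X=\log A+\log B$.
\end{lem}
\begin{proof}
If $ab$ is central, then $a$ and $b$ commute, and $\log ab=\log a+\log b$. Now apply induction to $X/Z(X)$.
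\end{proof}

The last part of the following lemma is a form of A.~E. Zalesskii's theorem on ideals of nilpotent group algebras (see \cite{Pas}).

\begin{lem}\label{zal}
Let $N$ be a nilpotent group, and $M$ a module on which $1+g+\dots+g^{k-1}$ is surjective for all $g\in N$ and $k\ge1$. Assume that $N$ is finitely generated or that $M$ is cyclic, and let $\zeta\in Z(N)$ be non-unipotent on $M$. Then $\Q N$ has a prime quotient $R=\Q N/\q$, faithful on $M/\q M$, in which $\zeta\neq1$ and the image $\bar N$ of $N$ is torsion-free.

Let $Z=Z(\bar N)$, and let $K$ be the field of fractions of the span of $Z$. If $Z\le Q\unlhd\bar N$, then the $K$-span of $Q$ is the crossed product $K*(Q/Z)$, and it has no proper non-zero $\bar N$-invariant ideal.
\end{lem}
\begin{proof}
Take $\q$ maximal such that $\zeta$ is non-unipotent on $\bar M=M/\q M$. It exists by the ascending chain condition in the first case, and by Zorn's lemma in the second. Then $R$ is faithful on $\bar M$. For each non-zero ideal $\mathfrak a$ of $R$, some $(\zeta-1)^k\bar M$ lies in $\mathfrak a\bar M$, so $R$ is prime. As $(g^k-1)M=(g-1)M$, the group $\bar N$ is torsion-free.

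It remains to prove the assertion on ideals for the abstract crossed product. We do so for $Q_i=Q\cap Z_i(\bar N)$, by induction on $i$. In a non-zero invariant ideal of $K*(Q_i/Z)$ choose an element $r\neq0$ supported on as few cosets of $Q_{i-1}$ as possible, $Q_{i-1}$ being one of them. By induction we may take its component on $Q_{i-1}$ to be $1$. Minimality gives $nrn^{-1}=r$ for all $n\in\bar N$. So the support of $r$ is a finite normal subset of the torsion-free nilpotent group $\bar N/Z$, and is central there. For $y$ in the support, $[y,n]\in K$, and comparing coefficients gives $[y,n]=1$. Thus $y\in Z$ and $r=1$.
\end{proof}

\section{The Lie algebra case}

In this section we prove Theorem~\ref{Lie} by induction on $c+d$, assuming $1\le c\le d$. The hypothesis passes to direct products, so it is enough to show that each $L=A+B$ is soluble. Suppose that $L$ is not. We write $x_1\cdots x_ny$ for $[x_1,[\dots,[x_n,y]]]$.

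\medskip\noindent
\textbf{Step 1.} \emph{If $I$ is an ideal and $m\ge1$, then $I^{(j)}\subseteq A^mI$ for some $j$.}

Put $A_I=A\cap(B+I)$, $B_I=B\cap(A+I)$ and $X=A_I+B_I=A_I+I$. The subspace $W=\gamma_d(B_I)$ is central in $B$, and lies in $\gamma_d(A_I)+I\subseteq Z(A)+I$. Since $U(L)=U(A)U(B)$, the ideal $M$ generated by $LW$ is $U(A)AW$, so $M\subseteq AI$. The ideal $W+M$ is abelian modulo $M$, and $B_I$ has class less than $d$ modulo $W+M$. Hence $I^{(f(c,d-1)+1)}\subseteq AI$. Now iterate.

\medskip
Given $a\in A$, let $t_i$ act on a multilinear map by replacing its argument $x_i$ with $ax_i$, and let $u$ act likewise on the argument $y$. A polynomial \emph{annihilates} the map if it does so for every $a\in A$. Put $t_I=\sum_{i\in I}t_i$. The next step resembles the selective nilpotency condition of \cite{KMS}.

\medskip\noindent
\textbf{Step 2.} \emph{For $N=2d+1$, the map $x_1\cdots x_Ny$ is annihilated by a product of sums $t_I$ with $\emptyset\ne I\subseteq\{1,\dots,N\}$.}

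Let $n=d+1$ and $\mu=x_1\cdots x_n$. Choose a linear map $\pi:L\to A$ with $x-\pi x\in B$. Expanding $\mu(x_1-\pi x_1,\dots,x_n-\pi x_n)=0$ gives $\mu=\sum_{I\neq\emptyset}\pm\mu_I$, where in $\mu_I$ the map $\pi$ is applied to the $x_i$ with $i\in I$. Let $t_0$ apply $\ad a$ to the value of a map; it commutes with the $t_i$. The operator $t_0-\sum_{i\notin I}t_i$ acts on $\mu_I$ by applying $\ad a$ to the elements $\pi x_i\in A$, so its $nc$-th power kills $\mu_I$. On $\mu$ it acts as $t_I$. Hence $\prod_{I\ne\emptyset}t_I^{nc}$ annihilates $\mu$.

Apply this to the last $d$ letters and $y$, and also to the first $d$ letters and the remaining bracket. At a common zero of the two resulting polynomials, either some $t_I$ vanishes, or
\[u+t_I=0=t_{I'}+t_{d+1}+\dots+t_N+u\]
with $I\subseteq\{d+2,\dots,N\}$ and $I'\subseteq\{1,\dots,d\}$. Subtracting, we again obtain a vanishing sum. The Nullstellensatz completes the step.

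\medskip
Call $n$ \emph{constrained} if, for some $k$, the map $x_1\cdots x_ny$ with $y\in L^{(k)}$ is annihilated by a product of non-zero rational linear forms in $t_1,\dots,t_n$. Then $N$ is constrained and $0$ is not. Choose $r$ which is not constrained, with $r+1$ constrained by means of $J_0=L^{(k)}$, and put $J=[J_0,J_0]$.

Let $\Lambda$ be the space of rational linear forms in $t_1,\dots,t_r$, and let $\kappa$ be $\Q[t_1,\dots,t_r]$ with the non-zero elements of $\Lambda$ inverted. An operator $T$ on a $\kappa$-module is \emph{split} if it is killed by a product of factors $T-\lambda$ with $\lambda\in\Lambda$. The module is then the direct sum of its generalized eigenspaces. Sums and differences of commuting split operators are split.

\medskip\noindent
\textbf{Step 3.} \emph{For every $n$, the map $\mu_n=x_1\cdots x_rx_1'\cdots x_n'y$ with $y\in J$ is annihilated by a product of non-zero rational linear forms in $t_1,\dots,t_r,u$.}

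First let $y$ range over $J_0$, regard $a$ as a further argument, and localize to $\kappa$. We claim that the variables $s_i$ attached to the $x_i'$ are split on the module generated by $\mu_n$. For $n=1$ this is the choice of $r$. For $n>1$ it holds for $i<n$ by induction, because $x_n'y\in J_0$. In
\[x_1'\cdots x_n'=x_n'x_1'\cdots x_{n-1}'+\sum_{i<n}x_1'\cdots[x_i',x_n']\cdots x_{n-1}',\]
$s_n$ is split on the first term and $s_i+s_n$ on the $i$-th term of the sum. Passing to the generalized eigenspaces of $s_1,\dots,s_{n-1}$, we find that $s_n$ is split on $\mu_n$.

Finally, $J$ is spanned by the elements $y_1y_2=-y_2y_1$ with $y_i\in J_0$. The variables of both $y_1$ and $y_2$ are split, and so is their sum $u$.

\medskip\noindent
\textbf{Step 4.} \emph{Construction of a graded algebra.}

For $a\in A$ and $y\in L$, let $\Phi(y)$ be the map $(x_1,\dots,x_r)\mapsto x_1\cdots x_ry$, regarded as an element of $\kappa\otimes_{\Q[t]}\operatorname{Hom}(L^{\otimes r},L)$. Since $r$ is not constrained, for each $j$ and each product $P$ of linear forms there are $a$ and a value $y$ of the $j$-th derived word for which $P$ does not kill this map. Replace $L$ by a countable direct power, with one coordinate for each pair $(P,j)$. Steps 1--3 remain true, and now a single $a$ satisfies $\Phi(L^{(j)})\ne0$ for all $j$. Fix this $a$.

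Extend $\Phi$ linearly to $J_\kappa=\kappa\otimes_\Q J$, and put
\[K_n=\{y\in J_\kappa:\ \Phi(x_1'\cdots x_i'y)=0\text{ for all } 0\le i\le n,\ x'_1,\dots,x_i'\in J_\kappa\}.\]
These submodules are invariant under $\ad a$, and $[J_\kappa,K_{n+1}]\subseteq K_n$. By Step 3, $\ad a$ is split on $J_\kappa/K_n$. Let $S_\lambda$ be the inverse limit of the generalized $\lambda$-eigenspaces. Then $S=\bigoplus_{\lambda\in\Lambda}S_\lambda$ is a graded Lie algebra which maps onto every $J_\kappa/K_n$, and $S^{(j)}$ has the same image there as $J_\kappa^{(j)}$. In particular $S$ is not soluble.

Order $\Lambda$ lexicographically and write $S=S_-\oplus S_0\oplus S_+$. By Step 2, every product of $N$ elements of $S_+$, or of $S_-$, annihilates $S$.

\medskip\noindent
\textbf{Step 5.} \emph{For large $j$, the image of $J^{(j)}$ in $J_\kappa/K_{2N}$ has zero component of weight $0$.}

Let $i\le2N$. By Step 3, $\mu_i$ is annihilated by some $u^mP$, where $P$ is a product of linear forms in $t_1,\dots,t_r,u$ that are not multiples of $u$. The enveloping algebra $\mathcal U$ of the direct sum of $r+1$ copies of $A$ acts on the right on multilinear maps, through $x_1,\dots,x_r,y$. Each $b\in A$ gives elements $P(b)$ and $u(b)$ of $\mathcal U$. As $A$ is nilpotent and the factors of $P(a)$ commute, $\ad P(a)$ is locally nilpotent on $\mathcal U$. So the maps killed by a power of $P(a)$ form a submodule $\mathcal T$, and $P(a)$ is injective modulo $\mathcal T$.

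We now argue as in McCoy's theorem on zero divisors among polynomials. For $b\in A$ and all $\sigma\in\Q$ we have $\mu_i\,u(a+\sigma b)^mP(a+\sigma b)=0$. Comparing coefficients of $\sigma$, from the lowest upwards, gives $\mu_iu(b)^m\in\mathcal T$.

The span of the powers $b^m$ is invariant under $\ad A$, so the right ideal which it generates in $U(A)$ is two-sided. This ideal contains $A^{m^c}$: by polarization it contains $\gamma_c(A)^m$, and we may use induction on $c$. Hence $\mu_i\alpha\in\mathcal T$ for every $\alpha$ in the ideal of $\mathcal U$ generated by $A^{m^c}$ in the last summand. From
\[P(a)^s\alpha=\sum_k\binom sk(\ad P(a))^k(\alpha)\,P(a)^{s-k}\]
we obtain $\mu_iP(a)^s\alpha=0$ for large $s$.

We may take the same $m$ and $P$ for all $i\le 2N$. By Step 1, each $y\in J^{(j)}$, for large $j$, lies in $A^{m^c}J$. So $P(t_1,\dots,t_r,\ad a)^sy\in K_{2N}$ for some $s$. This operator is invertible in weight $0$, which proves the step.

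\medskip
To finish, let $T=S^{(j)}$ with $j$ as in Step 5. We have $U(S)=U(S_-)U(S_+)U(S_0)$, and $S_0$ preserves $T_0$. So $U(S)T_0$ is spanned by products of at most $2N$ elements of $S$ applied to $T_0$. By Step 5, $\Phi$ vanishes on it, whence $T_0=0$. Now $T=T_-+T_+$, and both summands act nilpotently on $T$. By Lemma~\ref{both}, $T$ is nilpotent. Thus $S$ is soluble, and this contradiction proves Theorem~\ref{Lie}.

\section{The limit counterexample}

Fix $c$ and put $f=f(c,c)$. We call $G=AB$ a \emph{limit product} if it is a non-principal ultraproduct of a sequence of finite $p_i$-groups $A_iB_i$ of bounded derived length, where $p_i\to\infty$ and $A_i$, $B_i$ have class at most $c$. A subset is \emph{internal} if it is an ultraproduct of subsets. Internal subgroups are $\Q$-groups, and quotients by internal normal subgroups are again limit products. An internal abelian section normalized by $g$ is a module on which each $1+g+\dots+g^{k-1}$ is bijective.

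We shall often use \emph{saturation}: if an internal set is covered by countably many internal sets, then finitely many of them cover it. For example, an element which is locally unipotent on an internal module is unipotent.

Let $G_t$ be the ultraproduct of the $t$-th derived subgroups; it contains $G^{(t)}$. Let $H=H(G)$ be the Hirsch--Plotkin radical, which need not be internal. By Lemma~\ref{Gru} and saturation, $H$ consists of the elements that are unipotent on all factors of any given internal normal series with abelian factors. Hence $g^k\in H$ implies $g\in H$, for $k\geq1$.

The next proposition collects what we shall prove about limit products. Part (1) is a bounded form of a special case of the Maier--Wielandt subnormality theorem \cite{Wie2}.

\begin{pro}\label{main}
Let $G=AB$ be a limit product. Then:
\begin{itemize}\itemsep=0pt
\item[(1)] $X(I)/I\le H(G/I)$ for every internal normal subgroup $I$.
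\item[(2)] $G/H$ is nilpotent.
\item[(3)] $X(G_t)/G_{t+1}$ is nilpotent for every $t>f$.
\item[(4)] $X(H\cap G_{f+1})\le H$.
\item[(5)] $G^{(2f+1)}=1$.
\end{itemize}
\end{pro}

\subsection{Transitive affine actions}

\begin{lem}\label{affine}
Let $N$ be a nilpotent subgroup of $G$, let $V$ be an internal abelian section normalized by $N$, and let $\delta:N\to V$ be a surjective cocycle. Then all commutators of $N$, and all $n\in N$ with $\delta(n)=0$, are unipotent on $V$.
\end{lem}
\begin{proof}
Let $N$ act on $M=\Q u\oplus V$ by $nu=u+\delta(n)$. Then $M$ is cyclic, and
\begin{equation}\label{orbit}
eu\in Nu\quad\text{for every } e\in\Q N\text{ of augmentation }1.
\end{equation}
Let $U$ be the subgroup of unipotent elements of $N$. If $N/U$ is abelian and $\delta(n)=0$, then $n$ is trivial on $M/[M,U]$. So $n$ is unipotent, by Lemma~\ref{nak} and saturation.

Suppose then that $N/U$ is not abelian, and choose a commutator $\zeta\notin U$ which is central modulo $U$. For the same reasons $\zeta$ is non-unipotent on $M/[M,U]$. Apply Lemma~\ref{zal} to this module and extend scalars to $K$. We keep the names $N$, $M$, $u$. Now $N$ is torsion-free and non-abelian, $u\ne0$, and \eqref{orbit} still holds. Let $Q$ be a maximal abelian normal subgroup of $N$, so that $Z<Q=C_N(Q)$. The algebra $C=K*(Q/Z)$ is a commutative domain.

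\smallskip
\emph{No non-zero element of $C$ kills $u$.} Suppose that $ru=0$ with $r\neq 0$. By Lemma~\ref{zal} there are $\gamma_1,\dots,\gamma_l\in N$ such that the $\gamma_jr\gamma_j^{-1}$ generate the unit ideal of $C$; clearly $l\ge2$. Choose $l^2$ vectors $(e_{ij})_j\in\Q^l$ with coordinate sum $1$, any $l$ of which are independent. By \eqref{orbit}, $\sum_je_{ij}\gamma_ju=n_iu$ for some $n_i\in N$.

Take a finitely generated subgroup $\Gamma$ containing the $\gamma_j$ and $n_i$, such that the $K$-span $C_0$ of $Q\cap\Gamma$ contains $r$ and the coefficients expressing $1$ through its conjugates. For $v\in M$, let $\Sigma(v)$ be the set of primes of $C_0$ in the support of $C_0v$ whose dimension equals that of the support of $C_0u$. For $\gamma\in\Gamma$ the sets $\Sigma(\gamma u)$ have the same finite size $t\geq1$. No prime lies in all the $\Sigma(\gamma_ju)$, so their union $\Sigma$ has at least $tl/(l-1)$ elements. For a prime in $\Sigma$, the vectors $(e_j)$ for which $\sum e_j\gamma_ju$ vanishes at that prime form a proper subspace of $\Q^l$. So the prime belongs to all but at most $l-1$ of the sets $\Sigma(n_iu)$. Hence $l^2t\ge(l^2-l+1)tl/(l-1)$, which is false.

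\smallskip
\emph{The contradiction.} Let $C'$ be the field of fractions of $C$, and let $N_1$ be the stabilizer of the line $C'u$ in $C'\otimes_CM$. For $n\in N_1$ write $nu=m(n)u$, and let $\alpha_n$ be conjugation by $n$ on $C'$. Then $m(nn')=m(n)\alpha_n(m(n'))$, and $m(y)=y$ for $y\in Q$. By \eqref{orbit}, $m$ takes the value $2y-1$ for $y\in Q\setminus Z$, so $N_1\ne Q$.

Take $n_0\in N_1\setminus Q$ central modulo $Q$. Put $\sigma=\alpha_{n_0}$ and $m(n_0)=f_1/f_2$, with $f_i\in C$. Choose $y\in Q$ with $\sigma(y)=\eta y$, $\eta\neq1$ and $\sigma(\eta)=\eta$. Either $\eta\in Z$, or $y$ and $\eta$ are independent modulo $Z$. Let $T$ be the product of the numbers of terms of $f_1$ and $f_2$. Choose distinct rationals $c_1,\dots,c_T>1$, no ratio of which equals $\eta$. By \eqref{orbit}, some $n\in N_1$ has
\[m(n)=e=\prod_i\frac{y-c_i}{1-c_i}.\]
Since $n_0n=y'nn_0$ with $y'\in Q$, we have
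\[f_1\,\alpha_n(f_2)\,\sigma(e)=y'e\,\alpha_n(f_1)f_2 .\]
Modulo $y-c_i$, the factors of $\sigma(e)$ are non-zero multiples of the elements $\eta c_i-c_j$, which are not zero divisors. Hence every $y-c_i$ divides $f_1\alpha_n(f_2)$, a non-zero element with at most $T$ terms. Now $C$ has a basis of monomials over $K[y^{\pm1}]$. So some non-zero Laurent polynomial with at most $T$ terms vanishes at $c_1,\dots,c_T$. This is impossible, because a generalized Vandermonde matrix with distinct positive nodes is non-singular (Descartes' rule of signs).
\end{proof}

Let $V$ be an internal abelian normal subgroup of $G$, and put $D=A\cap BV$. The groups $D$ and $B\cap AV$ induce the same operators on $V$, and they act nilpotently on $V_0=(A\cap V)+(B\cap V)$. For $a\in D$ choose $b\in B$ with $ba^{-1}\in V$, and put $\delta(a)=ba^{-1}+V_0$. Since $G=BA$, this defines a surjective cocycle
\[\delta:D\to V/V_0,\]
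which vanishes on $A\cap B$. By Lemma~\ref{affine}, the elements of $A\cap B$ are unipotent on $V$. Applying this in the quotients of $G/I$ proves Proposition~\ref{main}(1).

In the next two subsections we keep $V$, $D$ and $\delta$, and define $Y$ by $Y/V=H(G/V)$. Then $D\le Y$ by (1), and an element of $Y$ lies in $H$ precisely when it is unipotent on $V$. Lemma~\ref{affine} also gives $D'\le H$.

\subsection{The part on which the factorizer is not nilpotent}

Let $d\in D$, and let $E\ge D$ be a subgroup with $[d,E]\le H$. By Lemma~\ref{uni}(c) we can form the $E$-module $M_d=V[(d-1)^{-1}]$. By \eqref{ore} and saturation, the following conditions on $r\in\Q E$ are equivalent:
\begin{itemize}\itemsep=0pt
\item $r$ is zero on $M_d$;
\item $(d-1)^kr$ is zero on $V$ for some $k$;
\item $r(d-1)^k$ is zero on $V$ for some $k$.
\end{itemize}
Similarly, an element of the localized algebra which is locally nilpotent on $M_d$ is nilpotent.

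The image of $V_0$ in $M_d$ is zero, so $\delta$ may be regarded as a cocycle $D\to M_d$ with the same image as $V$. Put $u=(d-1)^{-1}\delta(d)$. The cocycle $\delta'(n)=\delta(n)-(n-1)u$ vanishes at $d$. Hence $(d-1)\delta'(n)=nd\,\delta'([d,n])$, and nilpotency of $D$ gives $\delta'=0$. Thus
\begin{equation}\label{cyc}
\delta(n)=(n-1)u\qquad(n\in D),
\end{equation}
and $M_d$ is generated by $u$ over $\Q D[(d-1)^{-1}]$.

\begin{lem}\label{central}
$[D,G]\le H$.
\end{lem}
\begin{proof}
By symmetry it is enough to show that $D$ is central in $A$ modulo $A\cap H$. Suppose not. Working modulo $A\cap H$, let $i$ be least such that some $a\in Z_i(A)$ does not centralize $D$. Then $D$ is central in $DZ_{i-1}(A)$, which is normalized by $a$. So the group $E$ generated by the conjugates of $D$ under $\langle a\rangle$ is abelian modulo $H$.

Take $d\in D$ such that $\zeta=d^{-1}d^a$ is not unipotent on $V$. On the kernel of $V\to M_d\oplus M_{d^a}$ both $d$ and $d^a$ are locally unipotent, and hence so is $\zeta$. Replacing $\zeta$ by its conjugate under $a^{-1}$ if necessary, we may therefore assume that $\zeta$ is non-unipotent on $M_d$. By Lemma~\ref{nak}, it is non-unipotent on $M_d/[M_d,E\cap H]$, which is a cyclic module over a commutative ring. So there are a field $K$, a character $\theta:E\to K^*$ with $\theta(d)\ne1\ne\theta(\zeta)$, and a non-zero linear map $\varphi:V\to K$ with $\varphi x=\theta(x)\varphi$ for $x\in E$. The group $\theta(E)$ is torsion-free, since $(x^k-1)V=(x-1)V$.

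Put $\varphi_j=\varphi a^j$ and $\theta_j(x)=\theta(a^jxa^{-j})$. For each $x$, the sequence $\theta_j(x)$ has trivial $c$-th multiplicative difference. Since $\theta_1\ne\theta_0$, the $\theta_j$ are pairwise distinct, and the $\varphi_j$ are linearly independent over $K$. Also $\theta_j(d)\ne1$ for all large $j$. For these $j$, the argument for \eqref{cyc} gives $\varphi_j(\delta(n))=(\theta_j(n)-1)u_j$, with $u_j\in K^*$.

Given $v\in V$ and $k\in\Q$, choose $n\in D$ with $\delta(n)=kv+V_0$. For a fixed large $j$ we obtain
\[\prod_{i=0}^c\bigl(1+k\varphi_{j+i}(v)/u_{j+i}\bigr)^{(-1)^i\binom ci}=1 .\]
This holds for all $k\in\Q$. Differentiating at $k=0$ gives a non-trivial linear relation among the $\varphi_{j+i}$, a contradiction.
\end{proof}

\begin{lem}\label{scalar}
Assume that $G/Y$ is nilpotent. Then $V$ has an internal $G$-submodule $V_1$ such that:
\begin{itemize}\itemsep=0pt
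\item[(a)] $D$ acts nilpotently on $V/V_1$;
\item[(b)] $G/C_G(V_1)$ is nilpotent;
\item[(c)] each $d\in D$ is unipotent on the internal subgroup generated by $[V,C_G(V_1)]$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $d\in D$. By Lemma~\ref{central}, $M=M_d$ is a $G$-module. We first show that $G$ induces a locally nilpotent group on $M$. By Lemma~\ref{Gru} and symmetry, it suffices to prove that each $h\in A$ is a left Engel element of that group.

By \eqref{cyc} we have $hu=eu$, where $e=(d-1)^{-k}(n-1)$ for some $k$ and some $n\in D$. The group $\langle h,D\rangle$ is nilpotent, and abelian modulo $H$. So $h-e$ is nilpotent on $M$, by Lemma~\ref{nak}.

Let $\Gamma=\langle h,d,n\rangle$. The group $\Gamma\times\Gamma$ acts on $\operatorname{End}M$ by left and right multiplication. Consider the submodule generated by an element $g\in G$, with $d-1$ inverted on both sides, and take its coinvariants under $(\Gamma\cap H)\times(\Gamma\cap H)$. This is a cyclic module over a commutative ring. On it $\ad d$ and $\ad n$ are nilpotent, by Lemma~\ref{uni}(c). Hence so is $\ad e$, and therefore so is $\ad h$. By Lemma~\ref{nak}, $\ad h$ is nilpotent on $g$. Consequently conjugation by $h$ is locally unipotent on the algebra generated by $G$ in $\operatorname{End}M$.

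On $M/[M,H]$ the action of $D$ commutes with that of $G$, and this module is cyclic over the localized algebra of $D$. So $G$ acts on it as an abelian group. Given $g\in G$, some iterated commutator $x=[g,h,\dots,h]$ lies in $Y$. By Lemma~\ref{nak}, applied to $\langle x\rangle DH$, the element $x$ is unipotent on $M$. The conjugates of $x$ under $\langle h\rangle$ generate a locally nilpotent group of unipotent operators. Their logarithms span a finite-dimensional space on which $h$ is unipotent, and this space generates a finite-dimensional nilpotent Lie algebra. Hence $\langle x,h\rangle$ induces a nilpotent group on $M$, as required.

Saturation now gives an $l$ such that $[g,{}_lg']$ is trivial on $M_d$ for all $d\in D$ and $g,g'\in G$. A second application gives a $k$ such that $([g,{}_lg']-1)(d-1)^k=0$ on $V$ for all these elements. Let $V_1$ be the internal $G$-submodule generated by the subspaces $(d-1)^kV$, $d\in D$. Then (a) follows from Lemma~\ref{uni}(b). The group $G/C_G(V_1)$ is $l$-Engel, so (b) follows from Lemma~\ref{Gru}. Finally, if $x\in C_G(V_1)$, then $(x-1)(d-1)^k=0$. Hence $(d-1)^{k'}(x-1)=0$, where by saturation $k'$ does not depend on $x$. This gives (c).
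\end{proof}

\subsection{The part on which the factorizer is nilpotent}

Throughout this subsection we assume that $D$ acts nilpotently on $V$. Then $X(V)=DV$ is nilpotent and lies in $H$. Consider the $G$-module $\h=\log H$, which contains $V$. By Lemma~\ref{log},
\begin{equation}\label{sum}
V\subseteq\log(A\cap H)+\log(B\cap H).
\end{equation}
Let $\mathcal I_A$ and $\mathcal I_B$ be the augmentation ideals of $\Q A$ and $\Q B$. The two summands are annihilated by $\mathcal I_A^c$ and $\mathcal I_B^c$ respectively. Note also that the elements of $Y$ are unipotent on $\h/V$, and those of $H$ on $\h$.

\begin{lem}\label{covector}
Let $\Gamma\le Y$ be finitely generated and $y\in\Gamma\setminus H$. There are a division ring $\Delta$, a homomorphism $\theta:\Gamma\to\Delta^*$ and a non-zero linear map $\varphi:\h^\N\to\Delta$ such that:
\begin{itemize}\itemsep=0pt
\item[(a)] $\varphi x=\theta(x)\varphi$ for $x\in\Gamma$; moreover $\theta(y)\ne1$ and $\theta(\Gamma\cap H)=1$;
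\item[(b)] $\theta(\Gamma)$ is torsion-free, its centre $Z$ is central in $\Delta$, and the map $\theta(\Gamma)\to\theta(\Gamma)/Z$ extends to a homomorphism $\lambda$ on $\Delta^*$.
\end{itemize}
\end{lem}
\begin{proof}
In the normal closure of $y$ in $\Gamma$ choose $\zeta\notin H$ which is central modulo $\Gamma\cap H$. The group $\Gamma/(\Gamma\cap V)$ is nilpotent, hence finitely presented. So $\Gamma\cap V$ generates a finitely generated $\Gamma H$-submodule $M_0$ of $V$. Put $V_2=[\h,\Gamma\cap V]$; then $V_2\subseteq[M_0,H]$.

If $\zeta$ were unipotent on $V/V_2$, it would be unipotent on $M_0/[M_0,H]$. By Lemma~\ref{nak} it would be locally unipotent on $M_0$, and so on $V$, contrary to $\zeta\notin H$. Thus $\zeta$ is non-unipotent on $M=\h/V_2$, on which $\Gamma$ acts as a nilpotent group. By Lemma~\ref{nak} again, it is non-unipotent on $M/[M,\Gamma\cap H]$.

Apply Lemma~\ref{zal} to this module and the group $\Gamma/(\Gamma\cap H)$. The resulting ring $R$ embeds in a crossed product of the orderable group $\bar N/Z$. So $R$ is a Noetherian domain. Let $\Delta$ be its division ring of fractions; leading terms define $\lambda$. As $R$ is countable and faithful on a quotient $\bar M$ of $\h$, some vector of $\bar M^\N$ has zero annihilator. Therefore $\Delta\otimes_R\bar M^\N\ne0$, and a non-zero $\Delta$-linear functional on it gives $\varphi$.
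\end{proof}

\begin{lem}\label{hyper}
$G$ acts nilpotently on $Y/H$.
\end{lem}
\begin{proof}
We go up the derived series of the $\Q$-group $Y/H$. If $G$ acts nilpotently on one term, then the preceding term $J/H$ is nilpotent, say of class $s$. So it suffices to show that $G$ acts nilpotently on $\jj=\log(J/H)$. Put
\[q=2^c(c+1),\qquad m=(2^cq)!,\qquad n=\max(c,s).\]
Every element of $A$ is an $m$-th power. By Lemmas~\ref{uni}(b) and~\ref{both} and symmetry, it is therefore enough to prove that $(z^m-1)^n\jj=0$ for all $z\in A$. Suppose that this space contains $\log(yH)\neq0$, with $y\in J$.

Apply Lemma~\ref{covector} to every finitely generated subgroup of $J$ containing $y$. Form the ultraproduct over an ultrafilter containing all final segments of this directed set. We obtain a division ring $\Delta$, a homomorphism $\theta:J\to\Delta^*$ with $\theta(y)\ne1$ and $\theta(H)=1$, and a non-zero map $\varphi$, defined on an ultrapower of $\h^\N$, with $\varphi x=\theta(x)\varphi$ for $x\in J$. We also obtain a homomorphism $\lambda$ from $\Delta^*$ to a torsion-free nilpotent group $\Lambda$ of class less than $s$, whose kernel on $\theta(J)$ is central in $\Delta$. The group $\theta(J)$ is torsion-free. Put $\kk=\log(\ker\theta/H)$. We shall reach a contradiction by showing that $(z^m-1)^n\jj\subseteq\kk$.

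The space $W=\sum_{g\in G}\Delta\varphi g$ is a $(\Delta,G)$-bimodule. On the line $\Delta\varphi g$ the group $J$ acts through $\theta_g(x)=\theta(gxg^{-1})$. So $W$ is a semisimple $(\Delta,J)$-bimodule. Its homogeneous components correspond to the classes $[\theta_g]$ under conjugation in $\Delta^*$, and $G$ permutes them. We need two facts.

\smallskip
(i) \emph{The stabilizer of $[\theta]$ stabilizes a series of length $s$ in $\theta(J)$.} Indeed, it acts on $\theta(J)$ through inner automorphisms of $\Delta$. These centralize the kernel of $\lambda$ on $\theta(J)$, and the factors induced by the upper central series of $\Lambda$.

\smallskip
(ii) $W\mathcal I_A^c\cap W\mathcal I_B^c=0$. By \eqref{sum}, an element of the intersection vanishes on the ultrapower of $V^\N$. The elements of $W$ with this property form a sub-bimodule. If it were non-zero, it would contain a non-zero $\psi$ with $\psi x=\theta_g(x)\psi$ for some $g$ and all $x\in J$. But $g^{-1}yg$ is unipotent on $\h/V$ and is not in $\ker\theta_g$, so $\psi=0$.

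\smallskip
Let $L\le\infty$ be the length of the orbit of $[\theta]$ under $\langle z\rangle$. If $L\le2^cq$, then $z^m$ fixes $[\theta]$, and we are done by (i). Assume that $L>2^cq$.

Let $x\in J$, and write $b=ax$ with $a\in A$ and $b\in B$. Put $N=\langle z,a\rangle$ and $W_N=\sum_{g\in N}\Delta\varphi g$. This space is invariant under $N$ and $J$, and so under $b$. The quotient $W_N/W_N\mathcal I_N^c$ has dimension at most $2^c$ over $\Delta$. By (ii),
\begin{equation}\label{rank}
\dim_\Delta W_N(b-1)^c\le2^c .
\end{equation}

The group $N$ is transitive on the set $\Omega$ of homogeneous components of $W_N$, and $b$ permutes them as $a$ does. An orbit of $\langle a\rangle$ of length $k>1$ contributes at least $k-c$ to the rank in \eqref{rank}. It also contributes at least $1$, because a unipotent operator is a polynomial in its $k$-th power. Hence $a$ moves at most $q$ points of $\Omega$.

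If $a$ moved any point, a last non-trivial iterated commutator of $a$ with elements of $N$ would be central on $\Omega$ and would move at most $2^cq$ points. But a non-trivial central element of a transitive group moves every point, and $|\Omega|\geq L$. So $a$, and with it every $a_j=z^jaz^{-j}$, fixes $\Omega$ pointwise.

Let $W_0$ be the component of type $[\theta]$, and put $x_j=z^jxz^{-j}$. By \eqref{rank}, $b$ is unipotent on all but at most $2^c$ of the components $W_0z^j$. That is, $a_jx_j$ is unipotent on $W_0$ for $j$ outside at most $2^c$ classes modulo $L$. By (i), the group $P$ induced on $W_0$ by $J$ and the $a_j$ is nilpotent. Its unipotent elements form a normal subgroup $P_u$, which meets the image $\theta(J)$ of $J$ trivially. In the rational Lie algebra of $P/P_u$ we therefore have $\log x_j=-\log a_j$ for these $j$, and the right side is a polynomial in $j$ of degree less than $c$. Writing $\xi=\log(xH)$, we conclude that
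\[z^j(z-1)^c\xi\in\kk\quad\text{for all $j$ outside at most $q$ classes modulo $L$.}\]

This holds for every $\xi\in\jj$. If $(z-1)^c\jj\not\subseteq\kk$, then for each $j$ the displayed condition defines a proper subspace of $\jj$. Taking $j=0,\dots,q$, we would cover $\jj$ by finitely many proper subspaces, which is impossible over $\Q$. Hence $(z-1)^c\jj\subseteq\kk$, and so $(z^m-1)^n\jj\subseteq\kk$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Part (1) was proved above.

\smallskip\noindent
(2) Use induction on the derived length, and let $V$ be the last non-trivial $G_t$. By induction $G/Y$ is nilpotent. Take $V_1$ as in Lemma~\ref{scalar}. Lemma~\ref{hyper}, applied in $G/V_1$, shows that some term of the lower central series of $G$ maps into $H(G/V_1)$. A later term also centralizes $V_1$, and so lies in $H$.

\smallskip\noindent
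(3) We may assume that $G_{t+1}=1$. Put $V=G_t$. By (2), Lemma~\ref{scalar} applies. By Lemma~\ref{log} and Theorem~\ref{Lie}, $G/C_G(V_1)$ has derived length at most $f$, so $G_{t-1}$ centralizes $V_1$. Let $V_3$ be the internal subgroup generated by $[V,G_{t-1}]$. Each $d\in D$ is unipotent on $V_3$ by Lemma~\ref{scalar}(c), and on $G_{t-1}/V$ by (1). Commutation induces a bilinear map on $G_{t-1}/V$ whose values generate $V/V_3$ internally, so $d$ is unipotent on $V/V_3$ too. By saturation and Lemma~\ref{uni}(b), $D$ acts nilpotently on $V$. Hence $X(V)=DV$ is nilpotent.

\smallskip\noindent
(4) Put $I=H\cap G_{f+1}$. Let $a\in A\cap BI$, say $b=ax$ with $b\in B$ and $x\in I$. By (1), $a$ is unipotent on $G_t/G_{t+1}$ for $t\le f$. Suppose that $t>f$ is least such that $a$ is not unipotent on $V=G_t/G_{t+1}$, and pass to $G/G_{t+1}$. Then $a,b\in Y$, and by (3) we can apply Lemma~\ref{covector} with $\Gamma=\langle a,b\rangle$ and $y=a$. Since $x\in H$, we have $\theta(b)=\theta(a)\ne1$. As $(a-1)^c$ and $(b-1)^c$ kill the two summands in \eqref{sum}, $\varphi$ vanishes on $V^\N$. But $a$ is unipotent on $\h/V$, so $\varphi=0$, a contradiction. Therefore $a\in H$, and $X(I)=(A\cap BI)I\le H$.

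\smallskip\noindent
(5) By (2), Lemma~\ref{log} and Theorem~\ref{Lie}, $G^{(f)}\le H$. So $G^{(f+1)}\le I\le X$, where $X=X(I)$. Roots are unique in $G/I$, which embeds in $G/H\times G/G_{f+1}$. Hence $X$, $A\cap X$ and $B\cap X$ are $\Q$-groups, and $X$ is locally nilpotent by (4).

For $t>f$ put $X_t=X\cap X(G_t)$, so that $X_{f+1}=X$ and $X_t=(A\cap X_t)(B\cap X_t)$. By (3), $X_t$ is nilpotent modulo $X_t\cap G_{t+1}$, which lies in $X_{t+1}$. Lemma~\ref{log} gives
\[\log X_t\subseteq\log(A\cap X)+\log(B\cap X)+\log X_{t+1}.\]
For large $t$ we have $X_t\le A\cap B$. Thus $\log X=\log(A\cap X)+\log(B\cap X)$. By Theorem~\ref{Lie}, $X^{(f)}=1$, and so $G^{(2f+1)}=1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that for infinitely many primes $p$ some finite $p$-group is a product of two subgroups of class at most $c$ and has derived length greater than $2f+1$. Passing to quotients, we may take these lengths equal to $2f+2$. An ultraproduct of these groups contradicts Proposition~\ref{main}(5). So there is a $p_0$ such that all such $p$-groups with $p\ge p_0$ have derived length at most $2f+1$.

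Now let $G=AB$ be as in the statement, and put $F=3c+2f+1$. By Theorem~\ref{GP}, $G^{(2c)}$ is nilpotent. For each prime $p$, the product $A_pB_p$ of the Sylow $p$-subgroups of $A$ and $B$ is a Sylow $p$-subgroup of $G$ \cite[Section 1.3]{AFG}. Its derived length is at most $2f+1$ if $p\ge p_0$, and at most $c$ if $p$ does not divide both $|A|$ and $|B|$. In either case $p$ does not divide $|G^{(F)}|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFG} B. Amberg, S. Franciosi and F. de Giovanni, {\it Products of Groups} (Clarendon Press, Oxford, 1992).
\bibitem{Bur} D. Burde, Derived length and nildecomposable Lie algebras, arXiv:1212.3113.
\bibitem{CS} J. Cossey and S. Stonehewer, On the derived length of finite dinilpotent groups, {\it Bull. London Math. Soc.} {\bf 30} (1998), 247--250.
\bibitem{Got} M. Goto, Note on a characterization of solvable Lie algebras, {\it J. Sci. Hiroshima Univ. Ser. A-I} {\bf 26} (1962), 1--2.
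\bibitem{Gro} F. Gross, Finite groups which are the product of two nilpotent subgroups, {\it Bull. Austral. Math. Soc.} {\bf 9} (1973), 267--274.
\bibitem{Gru1} K.~W. Gruenberg, The Engel elements of a soluble group, {\it Illinois J. Math.} {\bf 3} (1959), 151--168.
\bibitem{Gru2} K.~W. Gruenberg, The upper central series in soluble groups, {\it Illinois J. Math.} {\bf 5} (1961), 436--466.
\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, {\it Proc. London Math. Soc.} (3) {\bf 6} (1956), 1--42.
\bibitem{Ito} N. It\^o, \"Uber das Produkt von zwei abelschen Gruppen, {\it Math. Z.} {\bf 62} (1955), 400--401.
\bibitem{Jab} E. Jabara, A note on a class of factorized $p$-groups, {\it Czechoslovak Math. J.} {\bf 55} (2005), 993--996.
\bibitem{KMP} L.~S. Kazarin, A. Mart\'{\i}nez-Pastor and M.~D. P\'erez-Ramos, The $D_\pi$-property on products of $\pi$-decomposable groups, arXiv:2001.10247.
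\bibitem{Keg1} O.~H. Kegel, Produkte nilpotenter Gruppen, {\it Arch. Math.} {\bf 12} (1961), 90--93.
\bibitem{Keg2} O.~H. Kegel, Zur Nilpotenz gewisser assoziativer Ringe, {\it Math. Ann.} {\bf 149} (1963), 258--260.
\bibitem{Khu} E.~I. Khukhro, {\it $p$-Automorphisms of Finite $p$-Groups} (Cambridge University Press, Cambridge, 1998).
\bibitem{KMS} E.~I. Khukhro, N.~Yu. Makarenko and P. Shumyatsky, Frobenius groups of automorphisms and their fixed points, {\it Forum Math.} {\bf 26} (2014), 73--112.
\bibitem{Kou} E.~I. Khukhro and V.~D. Mazurov (eds.), {\it Unsolved Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.
\bibitem{McC} B. McCann, On finite $p$-groups that are the product of a subgroup of class two and an abelian subgroup of order $p^3$, {\it Rend. Sem. Mat. Univ. Padova} {\bf 136} (2016), 1--10.
\bibitem{Pan} V.~V. Panyukov, On solvability of a finite-dimensional Lie algebra of positive characteristic, {\it Uspekhi Mat. Nauk} {\bf 45}(4) (1990), 163--164.
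\bibitem{Pas} D.~S. Passman, {\it The Algebraic Structure of Group Rings} (Wiley, New York, 1977).
\bibitem{Pen} E. Pennington, On products of finite nilpotent groups, {\it Math. Z.} {\bf 134} (1973), 81--83.
\bibitem{Pet} A.~P. Petravchuk, Lie algebras decomposable into the sum of an abelian subalgebra and a nilpotent subalgebra, {\it Ukrain. Mat. Zh.} {\bf 40} (1988), 385--388.
\bibitem{Wie1} H. Wielandt, \"Uber Produkte von nilpotenten Gruppen, {\it Illinois J. Math.} {\bf 2} (1958), 611--618.
\bibitem{Wie2} H. Wielandt, Subnormalit\"at in faktorisierten endlichen Gruppen, {\it J. Algebra} {\bf 69} (1981), 305--311.
\bibitem{Zus1} P. Zusmanovich, A Lie algebra that can be written as a sum of two nilpotent subalgebras is solvable, {\it Math. Notes} {\bf 50} (1991), 909--912.
\bibitem{Zus2} P. Zusmanovich, Lie algebras and around: selected questions, arXiv:1608.05863.

\end{thebibliography}
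\end{document}
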